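\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inner}[1]{\langle#1\rangle}

\begin{document}

\title{Localization on Supermanifolds without Stationary Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an odd vector field on a supermanifold, with compact square and with a non-degenerate vanishing subsupermanifold $N$ of any dimension. Zakharevich's localization formula expresses the integral of a $Q$-invariant density as an integral over $N$. We give a short proof that involves no asymptotic analysis. The flow of one explicit vector field makes $Q$ exactly linear near a point of $N$, and the formula then reduces to an integration in polar coordinates on the plane.
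\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

The formulas of Duistermaat and Heckman \cite{DH}, Berline and Vergne \cite{BV}, and Atiyah and Bott \cite{AB} recover an integral from the fixed points of a torus action. Schwarz and Zaboronsky \cite{SZ} recast them as statements about a supermanifold $M$, an odd vector field $Q$ whose square comes from a torus action, and a $Q$-invariant density $\mu$. When the vanishing space $N$ of $Q$ is non-degenerate, they showed that the integral depends only on the restriction of the integrand to $N$, and they evaluated it for finite $N$. The formula for a general non-degenerate $N$,
\[
\int_M\mu=(-2\pi)^l\int_N\inner{\sqrt{\ber(L)}\otimes o,\mu},
\]
is the main theorem of Zakharevich \cite[Theorem 5.2.2]{Z}. Here $2l|2l$ is the codimension of $N$, the operator $L$ is the action of $Q$ on the normal bundle, and $o$ is an orientation determined by $L^2$. We prove this theorem under the same hypotheses (Theorem \ref{thm:main}).

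Two methods are in use. In \cite{SZ,Z} one multiplies $\mu$ by $e^{i\lambda Q\sigma}$ for a suitable odd function $\sigma$ and lets $\lambda\to\infty$. Zaboronsky \cite{Zab} uses a real exponential when $Q$ preserves a metric. To reach the formula above by this route, \cite{Z} proves a Morse--Bott lemma and a stationary phase theorem for supermanifolds, shows that the Hessian of $Q\sigma$ is non-degenerate, and compares its Berezinian and orientation with those of $L$. The second method, which is the closest to ours, is due to Serganova and Vaintrob \cite{SV}. They treat isolated zeros, in the wider class of CS manifolds. They linearize $Q$ near each zero, compute on the linear model by induction on the dimension using distributions, and glue.

We follow the plan of \cite{SV}. The obstacle when $N$ is not discrete is that we need coordinates along $N$ which are annihilated by $Q$, and averaging over the torus only makes them annihilated by $Q^2$. Our contribution is a direct construction of such coordinates. We choose vector fields $P_i,K_i$ transverse to $N$ whose span over $\R$ is stable under $[Q,\cdot\,]$. Then
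\[
Y=\sum_i(x^iP_i+\theta^iK_i)
\]
is a vector field on $\R^{2l|2l}\times M$ that commutes with $Q_A+Q$, for a linear vector field $Q_A$ on $\R^{2l|2l}$. Flowing out of $N$ along $Y$ identifies $Q$ with $Q_A$ (Theorem \ref{thm:normal}). The ingredients are classical: averaging as in Bochner's linearization theorem \cite{Bo}, and exponentiating normal vector fields as in the construction of tubular neighborhoods.

In the resulting coordinates $L$ is a constant matrix and $Q$-invariant bump functions can be written down. The theorem therefore becomes local, and in one chart it is a form of the Parisi--Sourlas identity \cite{PS,KLP}. No limit is taken and no Hessian appears. In particular, the Morse--Bott lemma and the stationary phase theorem of \cite{Z} are neither used nor reproved.

In \S\ref{sec:algebra} and \S\ref{sec:calculus} we fix conventions, which agree with those of \cite{Z}, and list the standard facts that we assume. The proof occupies \S\ref{sec:linear} and \S\ref{sec:localization}.

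\section{Super Linear Algebra}\label{sec:algebra}

\subsection{Odd Automorphisms}

Let $\nu$ be a vector bundle of rank $k|k$ on a supermanifold. A local basis $\beta$, with the even elements listed first, determines a generator $b_\beta$ of $\ber(\nu)$. It also determines orientations $\ori_{(1,0)}(\beta)$ and $\ori_{(0,1)}(\beta)$ of the even and odd parts of the fibers. Their product is written $\ori_{(1,1)}(\beta)$.

\begin{defn}
Let $L$ be an odd automorphism of $\nu$, and let $L_\beta$ be the matrix whose columns are the right coordinates of the images of the elements of $\beta$. Set
\[
\sqrt{\ber(L)}=\lvert\ber(L_\beta I')\rvert^{1/2}\,b_\beta\otimes\ori_{(1,1)}(\beta),
\qquad
I'=\begin{pmatrix}0&\id\\ \id&0\end{pmatrix}.
\]
\end{defn}

A change of basis $G$ multiplies $b_\beta$ by $\ber(G)$ and $\ber(L_\beta I')$ by $\ber(G)^{-2}$, so this is a well-defined section of $\ber(\nu)\otimes\ori_{(1,1)}(\nu)$.

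\subsection{Orientation}\label{sub:orientation}

Let $E$ be an automorphism of a real vector space which is skew-adjoint for some inner product. Equivalently, the group $e^{\R E}$ has compact closure.

\begin{defn}\label{def:or}
We write $\ori(E)$ for the orientation given by the symplectic form $(u,v)\mapsto\inner{u,Ev}$.
\end{defn}

The admissible inner products form a convex set, so all of them give the same orientation. By the spectral theorem, the dimension is an even number $2l$, and in some basis $E$ has the matrix
\begin{equation}\label{eq:A}
A=\begin{pmatrix}0&a_1\\-a_1&0\end{pmatrix}\oplus\dots\oplus\begin{pmatrix}0&a_l\\-a_l&0\end{pmatrix},
\qquad a_j>0.
\end{equation}
Every basis with this property belongs to $\ori(E)$. Indeed, if we declare it orthonormal, the symplectic form has matrix $A$, whose Pfaffian is $a_1\cdots a_l>0$.

\section{Calculus on Supermanifolds}\label{sec:calculus}

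\subsection{Flows and Integration}

Supermanifolds are real and smooth, and points and supports refer to the reduced manifold $M_\red$. A density is a section of $\ber(TM^*)\otimes\ori_{(1,0)}(TM)$. In coordinates it has the form $[dx\,d\theta]f$, and its integral is the Lebesgue integral of the coefficient of $\theta^1\cdots\theta^n$ in $f$. We use the following standard facts; see \cite{DM,Le}, and \cite{Be,GW} for flows.

\begin{enumerate}
\item[(a)] A morphism whose differential at a point is invertible is a diffeomorphism near that point.
\item[(b)] An even vector field $Y$ has a local flow $\phi_t$. For functions $f$ and vector fields $V$ we have $\frac{d}{dt}\phi_t^*f=\phi_t^*(Yf)$ and $\frac{d}{dt}\phi_t^*V=\phi_t^*[Y,V]$. In particular, the flow preserves $V$ if $[Y,V]=0$.
\item[(c)] The Lie derivative $\cL_V$ of densities obeys the Leibniz rule, and $\int_M\cL_V\mu=0$ if $\mu$ has compact support. In coordinates $z^a$, even and odd, $\cL_V[dz]=[dz]\sum_a\pm\partial_{z^a}(Vz^a)$. The signs will not matter.
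\end{enumerate}

\subsection{Vanishing Subsupermanifolds}

The vanishing space of an odd vector field $Q$ is defined by the ideal generated by $Q(\cO_M)$. Suppose that it is a subsupermanifold $N$, with normal bundle $\nu=TM|_N/TN$. Then $V\mapsto[Q,V]$ induces an odd $\cO_N$-linear endomorphism $L$ of $\nu$.

\begin{defn}
The subsupermanifold $N$ is \emph{non-degenerate} if $L$ is invertible.
\end{defn}

Since $\ber(TM^*)|_N\cong\ber(\nu^*)\otimes\ber(TN^*)$, and similarly for orientations, a section $s$ of $\ber(\nu)\otimes\ori_{(1,0)}(\nu)$ can be contracted with a density $\mu$ on $M$. The result is a density $\inner{s,\mu}$ on $N$.

\subsection{Compact Vector Fields}\label{sub:compact}

\begin{defn}
An even vector field on $M$ is \emph{compact} if it is induced by an element of the Lie algebra of a compact torus $T$ acting on $M$.
\end{defn}

When $Q^2$ is compact, we always replace $T$ by the closure of the corresponding one-parameter subgroup. This subgroup preserves $Q$ because $[Q^2,Q]=0$. By continuity $T$ preserves $Q$, and hence also its vanishing space. The torus acts on functions and vector fields by pullback, and averages are taken with respect to its Haar probability measure.

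\section{Linearization}\label{sec:linear}

\subsection{The Linear Model}

For $A$ as in \eqref{eq:A}, let $Q_A$ be the odd vector field on $\R^{2l|2l}$ given by
\[
Q_Ax^i=\theta^i,\qquad Q_A\theta^i=-(Ax)^i.
\]
Directly from this definition,
\begin{gather}
[Q_A,\partial_{\theta^i}]=\partial_{x^i},\qquad
[Q_A,\partial_{x^i}]=\sum_kA_{ki}\,\partial_{\theta^k},\label{eq:brackets}\\
Q_A(\theta^{2j-1}\theta^{2j})=-a_j\,(x^{2j-1}\theta^{2j-1}+x^{2j}\theta^{2j}).\label{eq:pair}
\end{gather}
The next lemma is a version of the Parisi--Sourlas identity \cite{PS,KLP}. It is the linear case of the formulas in \cite{SZ,SV}.

\begin{lem}\label{lem:linear}
If $f$ is a compactly supported function on $\R^{2l|2l}$ and $Q_Af=0$, then
\[
\int_{\R^{2l|2l}}[dx\,d\theta]f=\frac{(-2\pi)^l}{a_1\cdots a_l}\,f(0).
\]
\end{lem}

\begin{proof}
The case $l=0$ is trivial. For $l=1$, write $f=f_0+f_1\theta^1+f_2\theta^2+f_{12}\theta^1\theta^2$. By \eqref{eq:pair}, the coefficient of $\theta^i$ in $Q_Af$ is $\partial_{x^i}f_0-a_1x^if_{12}$. In polar coordinates we thus have $\partial_rf_0=a_1rf_{12}$, so
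\[
\int_0^{2\pi}\!\!\int_0^\infty f_{12}\,r\,dr\,d\varphi
=\frac1{a_1}\int_0^{2\pi}\!\!\int_0^\infty\partial_rf_0\,dr\,d\varphi
=-\frac{2\pi}{a_1}f(0).
\]

For $l>1$, split off the first block of $A$, so that $\R^{2l|2l}=\R^{2|2}\times W$ and $Q_A=Q'+Q''$. Let $F=\int_Wf$, a function on $\R^{2|2}$. Odd variables are integrated in pairs, so no signs arise. We have $Q'F=-\int_WQ''f=0$, because $Q''f$ is a sum of partial derivatives in the variables of $W$. The case $l=1$ gives
\[
\int_{\R^{2l|2l}}f=-\frac{2\pi}{a_1}F(0)=-\frac{2\pi}{a_1}\int_Wf|_{\{0\}\times W}.
\]
Since $Q'$ vanishes at the origin, $f|_{\{0\}\times W}$ is annihilated by $Q''$. The lemma follows by induction.
\end{proof}

\subsection{Normal Form near the Vanishing Space}

\begin{thm}\label{thm:normal}
Let $Q$ be an odd vector field on $M$ such that $Q^2$ is compact and the vanishing space of $Q$ is a non-degenerate subsupermanifold $N$. For every $p\in N_\red$ there are a matrix $A$ as in \eqref{eq:A} and coordinates $(x,\theta,y,\eta)$ centered at $p$, with $x,y$ even and $\theta,\eta$ odd, in which $Q=Q_A$. That is,
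\[
Qx=\theta,\qquad Q\theta=-Ax,\qquad Qy=0,\qquad Q\eta=0.
\]
\end{thm}

\begin{proof}
We first construct vector fields on $M$ that satisfy the relations \eqref{eq:brackets}. The field $Q^2$ vanishes at $p$, so $T$ fixes $p$ and acts on the fiber $\nu_p=T_pM/T_pN$. Let $\ev$ send a vector field on $M$ to the class of its value in $\nu_p$. This map is surjective and $T$-equivariant, and $\ev[Q,V]=L(\ev V)$. Since $[Q^2,V]=[Q,[Q,V]]$, the flow of $Q^2$ acts on $\nu_p$ with generator $L^2$. Hence the automorphism $L^2$ of the odd part $(\nu_p)_1$ is skew-adjoint for any $T$-invariant inner product. Choose a basis $e_1,\dots,e_{2l}$ of $(\nu_p)_1$ in which it has a matrix $A$ as in \eqref{eq:A}. Because $L$ is odd and invertible, the vectors $Le_i,e_i$ form a basis of $\nu_p$.

Choose a linear map $\kappa$ from $(\nu_p)_1$ to odd vector fields on $M$ with $\ev\circ\kappa=\id$. After averaging over $T$ we may assume that $\kappa$ is equivariant. Differentiating along the flow of $Q^2$ then gives $[Q^2,\kappa(e)]=\kappa(L^2e)$. The vector fields $K_i=\kappa(e_i)$ and $P_i=[Q,K_i]$ therefore satisfy
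\[
[Q,K_i]=P_i,\qquad[Q,P_i]=\sum_kA_{ki}K_k,\qquad\ev K_i=e_i,\qquad\ev P_i=Le_i.
\]

Now consider the even vector field
\[
Y=\sum_i(x^iP_i+\theta^iK_i)
\]
on $\R^{2l|2l}\times M$. With $Q_A$ acting on the first factor and $Q$ on the second,
\[
[Q_A,Y]=\sum_i\bigl(\theta^iP_i-(Ax)^iK_i\bigr),\qquad
[Q,Y]=\sum_i\bigl((Ax)^iK_i-\theta^iP_i\bigr).
\]
Thus $Y$ commutes with $Q_A+Q$, and its flow $\phi_t$ preserves $Q_A+Q$. The flow fixes the point $(0,p)$, where $Y$ vanishes. Choose $\varepsilon>0$ such that it is defined near this point for $0\le t\le\varepsilon$. Define a morphism $\Phi$ from a neighborhood of $(0,p)$ in $\R^{2l|2l}\times N$ to $M$ by applying $\phi_\varepsilon$ and projecting to $M$. In other words,
\[
\Phi^*f=(\phi_\varepsilon^*f)|_{\R^{2l|2l}\times N}\qquad\text{for }f\in\cO_M.
\]
Since $Q_Af=0$ and $Q$ vanishes on $N$,
\begin{equation}\label{eq:intertwine}
\Phi^*(Qf)=\bigl((Q_A+Q)\phi_\varepsilon^*f\bigr)|_{\R^{2l|2l}\times N}=Q_A\Phi^*f.
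\end{equation}

It remains to see that $\Phi$ is a local diffeomorphism. Taylor's formula gives
\[
\phi_\varepsilon^*f=f+\varepsilon\sum_i(x^iP_if+\theta^iK_if)+\int_0^\varepsilon(\varepsilon-t)\,\phi_t^*(Y^2f)\,dt.
\]
The last term lies in the square of the ideal $\inner{x,\theta}$, because $Y^2f$ does and $\phi_t^*$ fixes $x$ and $\theta$. So the differential of $\Phi$ at $(0,p)$ is the inclusion on $T_pN$, and it sends $\partial_{x^i},\partial_{\theta^i}$ to the values of $\varepsilon P_i,\varepsilon K_i$ at $p$. These values project to a basis of $\nu_p$. The differential is therefore invertible, and $\Phi$ is a diffeomorphism near $(0,p)$. Take any coordinates $(y,\eta)$ on $N$ centered at $p$, and transport $(x,\theta,y,\eta)$ to $M$ by $\Phi$. By \eqref{eq:intertwine}, $Q=Q_A$ in these coordinates.
\end{proof}

\section{Localization Theorem}\label{sec:localization}

\subsection{Away from the Vanishing Space}

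The following lemma and the use of $\sigma/Q\sigma$ in its proof are due to Schwarz and Zaboronsky \cite[\S3]{SZ}. We only shorten the construction of $\sigma$.

\begin{lem}\label{lem:away}
Let $Q$ be an odd vector field with $Q^2$ compact, and let $\mu$ be a compactly supported density with $\cL_Q\mu=0$. If the support of $\mu$ does not meet the vanishing space of $Q$, then $\int_M\mu=0$.
\end{lem}

\begin{proof}
For each point $p$ of the support there is an odd function $\xi$ on $M$ with $(Q\xi)(p)\neq0$. By compactness, finitely many such functions $\xi_i$ serve for all these points. Put $\tau=\sum_i\xi_i\,Q\xi_i$. The restriction of $Q\tau$ to $M_\red$ equals that of $\sum_i(Q\xi_i)^2$, so it is non-negative everywhere and positive on the support of $\mu$. Let $\sigma$ be the average of $\tau$ over $T$. Then $Q^2\sigma=0$. Moreover, $Q\sigma$ is the average of $Q\tau$, so it is invertible near the support of $\mu$. There $Q(\sigma/Q\sigma)=1$, and consequently $\mu=\cL_Q\bigl((\sigma/Q\sigma)\,\mu\bigr)$ has integral zero.
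\end{proof}

\subsection{Localization Formula}

\begin{thm}[{\cite[Theorem 5.2.2]{Z}}]\label{thm:main}
Let $Q$ be an odd vector field on a supermanifold $M$. Assume that $Q^2$ is compact and that the vanishing space of $Q$ is a non-degenerate subsupermanifold $N$, and let $L$ be the induced odd automorphism of the normal bundle $\nu$. Then $N$ has codimension $2l|2l$ for some $l$, and the action of $L^2$ on the odd parts of the fibers of $\nu$ determines a section $o$ of $\ori_{(0,1)}(\nu)$ by Definition \ref{def:or}. Every compactly supported density $\mu$ with $\cL_Q\mu=0$ satisfies
\begin{equation}\label{eq:main}
\int_M\mu=(-2\pi)^l\int_N\inner{\sqrt{\ber(L)}\otimes o,\mu}.
\end{equation}
If $l$ varies between the components of $N$, the right side is read as a sum over the components.
\end{thm}

\begin{proof}
We begin in a chart given by Theorem \ref{thm:normal}, centered at $p\in N_\red$. There $N$ is defined by $x=\theta=0$, so its codimension is $2l|2l$. By \eqref{eq:brackets}, in the basis $\beta=(\partial_x,\partial_\theta)$ of $\nu$ we have
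\[
L_\beta=\begin{pmatrix}0&\id\\A&0\end{pmatrix},\qquad
\ber(L_\beta I')=\ber\begin{pmatrix}\id&0\\0&A\end{pmatrix}=(a_1\cdots a_l)^{-2}.
\]
On the odd part of each fiber, $L^2$ has matrix $A$. By \S\ref{sub:orientation}, the orientation $o$ is defined and equals $\ori_{(0,1)}(\beta)$ throughout the chart. Hence, for $\mu=[dx\,d\theta\,dy\,d\eta]f$,
\begin{equation}\label{eq:rhs}
\inner{\sqrt{\ber(L)}\otimes o,\mu}=\frac1{a_1\cdots a_l}\,[dy\,d\eta]\,f|_{x=\theta=0}.
\end{equation}

Suppose that the support of $\mu$ lies in this chart. The coordinate density is $Q_A$-invariant by (c), so $Q_Af=0$. As $Q_A$ does not involve $y$ or $\eta$, Lemma \ref{lem:linear} applies, for each fixed $y$, to the coefficient in $f$ of the top monomial in $\eta$. Integrating the result over $y$ and comparing with \eqref{eq:rhs} proves \eqref{eq:main} for such $\mu$.

To reduce to this case we use invariant bump functions. By \eqref{eq:pair}, the even function
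\[
\rho=\lvert x\rvert^2+\lvert y\rvert^2+\sum_{j=1}^l\frac2{a_j}\,\theta^{2j-1}\theta^{2j}
\]
satisfies $Q\rho=0$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. If the support of $\chi$ is small enough, then $g=\chi(\rho)$ has compact support in the chart and extends by zero to $M$. It equals $1$ near $p$, and $Qg=\chi'(\rho)\,Q\rho=0$.

Now let $\mu$ be arbitrary. Choose finitely many such functions $g_1,\dots,g_n$ so that near each point of the compact set $N_\red\cap\operatorname{supp}\mu$ one of them equals $1$. Then
\[
\mu=\sum_{i=1}^ng_i\prod_{j<i}(1-g_j)\,\mu+\prod_{j=1}^n(1-g_j)\,\mu,
\]
and all the terms are $Q$-invariant and compactly supported. Each of the first $n$ terms is supported in one of our charts, so it satisfies \eqref{eq:main}. The last term vanishes near $N_\red$, so it satisfies \eqref{eq:main} by Lemma \ref{lem:away}, with both sides equal to zero. Since \eqref{eq:main} is linear in $\mu$, the theorem follows.
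\end{proof}

\end{document}
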